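\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cut}{\mathsf{P}}
\newcommand{\obj}{\mathrm{run}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Representing All Small Cuts in Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph with edge connectivity $\lambda$ can have $n^{\Theta(k/\lambda)}$ cuts with at most $k$ edges. Classical compact descriptions of these cuts, such as the cactus and polygon representations, apply only when $k$ is very close to $\lambda$. We show that for every $k$, all these cuts can be generated, each exactly once, by a monotone arithmetic circuit of size $k^{O(k/\lambda)}n$. For any fixed $\epsilon>0$, the circuit can be built in randomized time $k^{O(k/\lambda)}m^{1+\epsilon}$. We also prove a lower bound of $\lambda^{\Omega(k/\lambda)}n$, which matches the upper bound up to the constant in the exponent whenever $\lambda\ge k/\lambda$.

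As consequences, one can count, sample and optimize over these cuts within the same time, and their convex hull has a linear-size extended formulation. We also obtain a near-linear time approximation scheme for weighted \textsc{Minimum Bisection}, parameterized by the ratio between the optimum and the minimum cut.
\end{abstract}

\section{Introduction}

Two lines of research describe the small edge cuts of a graph. The first measures a cut against the edge connectivity $\lambda$. It has produced compact representations of \emph{all} cuts of size close to $\lambda$. The second fixes a bound $k$ on the cut size. It has produced \emph{unbreakable decompositions}, which support fixed-parameter algorithms for problems such as \textsc{Minimum Bisection}. This paper combines the two. We use unbreakable decompositions to represent all cuts of size at most $k$, and the cost of the representation is governed by the ratio $k/\lambda$.

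We first say what we mean by a representation. Let $G=(V,E)$ be a connected multigraph, and let $\delta(S)$ be the set of edges leaving $S\subseteq V$. We call $S$ a \emph{$k$-cut} if $|\delta(S)|\le k$. The \emph{cut polynomial} has one monomial for every $k$-cut:
\[
\cut_{G,k}=\sum_{S\subseteq V:\ |\delta(S)|\le k}\ \prod_{v\in S}x_v\prod_{e\in\delta(S)}y_e .
\]
We represent it by a \emph{monotone circuit}, that is, an arithmetic circuit that uses only addition and multiplication. Such a circuit builds the family of $k$-cuts from disjoint unions and Cartesian products. A single pass over it therefore counts the $k$-cuts or optimizes any linear objective over them. Merely storing a sparse copy of $G$ supports neither operation.

\paragraph{History.}
Dinitz, Karzanov and Lomonosov \cite{DKL76} showed that all minimum cuts are described by a cactus of linear size. Dinitz and Nutov \cite{DN95} extended this to cuts of size $\lambda+1$. Bencz\'ur's polygon representation \cite{Ben95} covers cuts of size below $\frac65\lambda$. For larger ratios the standard tool is enumeration: there are $n^{O(k/\lambda)}$ cuts of size at most $k$, and they can be listed in time $n^{O(k/\lambda)}$ \cite{KS96,Kar00}. Oum and Soko{\l}owski \cite{OS26} recently gave an encoding of size $n^{O(k)}$ that applies to every integer-valued symmetric submodular function.

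On the parameterized side, Cygan et al.\ \cite{CLPPS19,CKLPPSW21} introduced unbreakable decompositions and solved \textsc{Minimum Bisection} in time $k^{O(k)}n^{O(1)}$. Anand, Lee, Li, Long and Saranurak \cite{ALLLS25} computed the decomposition in close-to-linear time for fixed $k$, and Korhonen \cite{Kor25} did so in linear time. Kumabe \cite{Kum26} and Anand, Kipouridis and W\k{e}grzycki \cite{AKW26} obtained single-exponential algorithms for \textsc{Minimum Bisection}, the latter by counting over the decomposition. The work closest to ours is by Lokshtanov, Saurabh and Surianarayanan \cite{LSS22}. They combined an edge version of the decomposition with tree packings to split a graph into $p$ parts with $k$ edges in time $k^{O(p)}n^{O(1)}$.

\paragraph{Bottleneck.}
The dynamic programs of \cite{CLPPS19,CKLPPSW21} can be unrolled into circuits, but these circuits have three defects. They use color coding, so a cut may be generated many times. Their size is superlinear in $n$. Finally, their size is exponential in $k$ even when $k\le2\lambda$, in which case the graph has only polynomially many $k$-cuts. Our main theorem removes all three defects.

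\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. There is a randomized algorithm that takes a multigraph $G$ with $n$ vertices, $m$ edges and edge connectivity $\lambda\ge1$, and an integer $k\ge\lambda$. It runs in time $k^{O(k/\lambda)}m^{1+\epsilon}$ and, with high probability, outputs a monotone circuit of size $k^{O(k/\lambda)}n$ that computes $\cut_{G,k}$.
\end{theorem}

Thus, in the bound $n^{O(k/\lambda)}$ on the number of cuts, the base $n$ can be replaced by $k$ at the price of one factor of $n$. For every constant $\alpha$, all cuts within a factor $\alpha$ of the minimum are represented in size $\lambda^{O(1)}n$. Table~\ref{tab:rep} compares this with earlier representations. The bound is essentially optimal.

\begin{theorem}\label{thm:lower}
There are constants $c>0$, $a_0$ and $\lambda_0$ with the following property. Let $a\ge a_0$ be a multiple of $3$ and let $\lambda\ge\lambda_0$. Then there is an integer $k$ with $a/2\le k/\lambda\le a$, and there are multigraphs $G$ with edge connectivity $\lambda$ and arbitrarily large order $n$, such that every monotone circuit for $\cut_{G,k}$ has size at least $\lambda^{ca}n$. This remains true after setting every $y_e$ to $1$, and it remains true if the monomials may have arbitrary positive coefficients.
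\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Cut size}&\textbf{Size}&\textbf{Form}\\
\hline\hline
\cite{DKL76}&$\lambda$&$O(n)$&cactus\\ \hline
\cite{DN95}&$\le\lambda+1$&$O(n)$&two-level cactus\\ \hline
\cite{Ben95}&$<6\lambda/5$&$O(n^2)$&polygon\\ \hline
\cite{KS96,Kar00}&$\le k$&$n^{O(k/\lambda)}$&explicit list\\ \hline
\cite{OS26}&$\le k$&$n^{O(k)}$&list of set families\\ \hline
\textbf{Theorem \ref{thm:main}}&$\le k$&$k^{O(k/\lambda)}n$&monotone circuit\\ \hline
\textbf{Theorem \ref{thm:lower}}&$\le k$&at least $\lambda^{\Omega(k/\lambda)}n$&monotone circuit\\ \hline
\end{tabular}
\caption{Representations of the small edge cuts of a graph with edge connectivity $\lambda$.}\label{tab:rep}
\end{table}

Theorem~\ref{thm:main} gives algorithms for counting, sampling and linear optimization. It also gives an extended formulation of size $k^{O(k/\lambda)}n$ for the convex hull of the $k$-cuts (Corollaries~\ref{cor:queries} and~\ref{cor:lp}). In weighted graphs the dependence on $\lambda$ is replaced by a polylogarithmic factor if we allow a small error in the threshold.

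\begin{theorem}\label{thm:weighted}
Let $G$ be connected with positive integer edge weights and minimum cut weight $\lambda$. Let $\alpha\ge1$ and $0<\epsilon\le1$, and put $K=(\alpha\epsilon^{-1}\log n)^{O(\alpha)}$. In randomized time $Km$ one can compute, with high probability, a monotone circuit of size $Kn$ for $\sum_{S\in\mathcal F}\prod_{v\in S}x_v$. Here $\mathcal F$ is a family that contains every cut of weight at most $\alpha\lambda$ and no cut of weight more than $(1+\epsilon)\alpha\lambda$.
\end{theorem}

The error is necessary, because exact representation can require size $n^{\Omega(\alpha)}$ (Section~\ref{sec:lower}). Our last result concerns \textsc{Minimum Bisection}, where $S$ must have exactly $\lfloor n/2\rfloor$ vertices.

\begin{theorem}\label{thm:bisection}
The following hold with high probability.
\begin{enumerate}
\item For fixed $\epsilon>0$, one can find a bisection with at most $k$ edges in a connected multigraph, or report that none exists, in time $k^{O(k/\lambda)}m^{1+\epsilon}$.
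\item In a connected weighted graph whose minimum bisection has weight $\alpha\lambda$, one can find a bisection of weight at most $(1+\epsilon)\alpha\lambda$ in time $(\alpha\epsilon^{-1}\log n)^{O(\alpha)}m$.
\end{enumerate}
\end{theorem}

Our results have limits. When $\lambda$ is constant, the parameter dependence is $k^{O(k)}$, which is worse than that of the bisection algorithms in \cite{Kum26,AKW26}. In that range Theorem~\ref{thm:lower} gives only $2^{\Omega(k)}$, so a gap remains. The lower bound concerns monotone circuits and says nothing about general algorithms. We treat edge cuts only.

\section{Technical Overview}

We run a dynamic program over a tree decomposition and record its operations as a circuit. Each node has a family of allowed intersections, or \emph{traces}, of a cut with its bag. The family must contain the trace of every $k$-cut. It may contain other sets as well, since the program also counts the cut edges and discards every set with more than $k$ of them. The work lies in summing over this family with few operations and without counting any trace twice.

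\paragraph{Tame Decompositions (Section~\ref{sec:tame}).}
We use a decomposition in which every $k$-cut leaves only $k^{O(1)}$ vertices of each bag on one of its sides, and these vertices have degree $k^{O(1)}$ in the torso. For small $k$, the decomposition of \cite{ALLLS25} has this property. For $k\ge\sqrt{\log n}$ we can afford polylogarithmic factors, and we obtain the decomposition from a tree cut sparsifier, following an idea of Li and Vaughn \cite{LV26}.

\paragraph{Traces Have Few Runs (Section~\ref{sec:runs}).}
A tree packing gives $\lambda$ linear orders of $V$ such that every cut with $s$ edges is a union of $O(s/\lambda)$ intervals in one of them. This bounds the number of traces on an adhesion set by $k^{O(k/\lambda)}$, as in \cite{LSS22}. In a large bag, the small side of a cut splits into connected pieces. Each piece is the trace of a cut of its own, and these cuts have disjoint edge sets. Hence the whole small side is described by $W=O(k/\lambda)$ short intervals, which we call \emph{runs}. Each run touches only $k^{O(1)}$ other runs.

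\paragraph{Summing Without Subtraction (Section~\ref{sec:circuit}).}
We must sum over all ways to choose the runs. Runs that touch interact, and we may not correct for this by inclusion--exclusion. Instead we color the runs with $k^{O(1)}$ colors so that any $W$ color classes induce connected components of size less than $2W$. This is a simple relative of the centered colorings of sparse graphs \cite{NO08,DFMS21}. We then group the traces by the exact set of colors they use. Each trace falls in one group, and within a group the sum factors over small components. The number of groups does not depend on $n$, so the circuit has linear size.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we use. Sections~\ref{sec:tame}--\ref{sec:circuit} prove Theorem~\ref{thm:main}. Section~\ref{sec:app} gives the applications, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} lists open problems.

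\section{Preliminaries}\label{sec:prelim}

Graphs are connected and undirected. They may have parallel edges but no loops, and they have $n\ge2$ vertices. The sets $\emptyset$ and $V$ count as $k$-cuts. We assume $k\ge\lambda$. In asymptotic bounds the base $k$ is to be read as $\max\{k,2\}$, and logarithms are at least $2$. We write $x^S=\prod_{v\in S}x_v$ and $y^F=\prod_{e\in F}y_e$.

\paragraph{Circuits.}
A \emph{monotone circuit} is a directed acyclic graph with one output gate. Its input gates are labeled by variables or nonnegative constants. Its other gates are binary sums or products. Its \emph{size} is the number of gates. A \emph{parse tree} is obtained by unfolding the circuit from the output, keeping one input of each sum and both inputs of each product, and never ending at the constant $0$. Nothing cancels in a monotone circuit, so the monomials of the output are exactly the monomials of the parse trees.

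\paragraph{Tree Decompositions.}
Let $(T,\beta)$ be a rooted tree decomposition of $G$. The \emph{adhesion set} of a tree edge is the intersection of the bags at its ends. For a node $t$, let $\sigma(t)$ be the adhesion set of the edge to its parent, with $\sigma(t)=\emptyset$ at the root. Let $\gamma(t)$ be the union of the bags in the subtree of $t$, and put $U_t=\gamma(t)\setminus\sigma(t)$. Let $G_t$ be $G[\gamma(t)]$ without the edges that have both ends in $\sigma(t)$. The decomposition is \emph{compact} if $G[U_t]$ is connected and $N(U_t)=\sigma(t)$ whenever $\sigma(t)\ne\emptyset$.

The \emph{torso} $\Gamma_t$ is the simple graph on $\beta(t)$ in which two vertices are adjacent if they are adjacent in $G$, or if they lie in the adhesion set of a common tree edge at $t$. We use the standard fact that if a path of $G$ has both ends in $\beta(t)$ and no inner vertex in $\beta(t)$, then its ends are adjacent in $\Gamma_t$.

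A \emph{separation} is a pair $(L,R)$ with $L\cup R=V$ and no edge between $L\setminus R$ and $R\setminus L$. Its order is $|L\cap R|$. A set $X$ is \emph{$(q,k)$-unbreakable} if $\min\{|L\cap X|,|R\cap X|\}\le q$ for every separation of order at most $k$ in which $L\setminus R$ and $R\setminus L$ are nonempty.

\begin{theorem}[\cite{ALLLS25}]\label{thm:allls}
For $0<\epsilon\le1$, one can compute with high probability, in time $2^{O(\frac k\epsilon\log\frac k\epsilon)}m^{1+\epsilon+o(1)}$, a compact tree decomposition with $O(n)$ nodes and depth $O(\frac k\epsilon\log n)$. Its adhesion sets have size $O(k/\epsilon)$ and its bags are $(O(k/\epsilon),k)$-unbreakable.
\end{theorem}

\paragraph{Sparsifiers and Tree Packings.}
We use four further results.

\begin{theorem}[\cite{RST14,Pen16}]\label{thm:rst}
In time $m\log^{O(1)}m$ one can compute, with high probability, a rooted tree $\cT$ with leaf set $V$, $O(n)$ nodes and depth $O(\log n)$, with the following property. Give each edge of $\cT$ weight $|\delta(X)|$, where $X$ is the set of leaves on one side of it. Then for every $S\subseteq V$, the leaves in $S$ can be separated from the other leaves by tree edges of total weight at most $\kappa|\delta(S)|$, where $\kappa=\log^{O(1)}m$.
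\end{theorem}

\begin{theorem}[\cite{Gab95}]\label{thm:gabow}
In time $O(\lambda m\log n)$ one can compute $\lambda$, together with $\lambda$ spanning trees such that every edge lies in at most two of them.
\end{theorem}

\begin{theorem}[\cite{NI92}]\label{thm:ni}
In time $O(m)$ one can compute a spanning subgraph $H$ with at most $(k+1)n$ edges such that $|\delta_H(S)|\ge\min\{k+1,|\delta_G(S)|\}$ for all $S$.
\end{theorem}

\begin{theorem}[\cite{Kar99}]\label{thm:sample}
Let $G$ have positive integer weights and minimum cut weight $\lambda$, and let $0<\eta<1$. Put $p=\min\{1,c\eta^{-2}\lambda^{-1}\log n\}$ for a large enough constant $c$. Replace each edge of weight $w$ by $w$ parallel edges, and keep each of them independently with probability $p$. With high probability, the size of every cut is within a factor $1\pm\eta$ of $p$ times its weight in $G$.
\end{theorem}

The graph $H$ of Theorem~\ref{thm:ni} has the same $k$-cuts as $G$, with the same edge sets. It also has the same edge connectivity. We therefore assume from now on that $m\le(k+1)n$.

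\section{Tame Decompositions}\label{sec:tame}

\begin{definition}[Tame Decomposition]\label{def:tame}
Let $q\ge k$ be an integer. A vertex of a bag $\beta(t)$ is \emph{light} if its degree in $\Gamma_t$ is at most $q$. A rooted tree decomposition is \emph{$(q,k)$-tame} if
\begin{enumerate}
\item it has $O(n)$ nodes, depth $O(q\log n)$, and adhesion sets of size at most $q$, and
\item for every node $t$ and every $k$-cut $S$, one of the sets $\beta(t)\cap S$ and $\beta(t)\setminus S$ consists of at most $q$ vertices, all of them light.
\end{enumerate}
\end{definition}

The total size of the bags of such a decomposition is $n+\sum_t|\sigma(t)|=O(qn)$.

\begin{lemma}\label{lem:tame1}
The decomposition of Theorem~\ref{thm:allls} is $(q,k)$-tame for some $q=O(k^2/\epsilon)$.
\end{lemma}

\begin{proof}
Let $q_0=O(k/\epsilon)$ be at least $k$ and bound both the adhesion and the unbreakability. Fix a node $t$ and a $k$-cut $S$. The separation $(S\cup N(S),\,V\setminus S)$ has order at most $k$. If $S=\emptyset$ or $S\cup N(S)=V$, then $S$ or its complement has at most $k$ vertices. Otherwise unbreakability applies. In both cases one of $\beta(t)\cap S$ and $\beta(t)\setminus S$ has at most $q_0$ vertices. Call this set $M$.

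Say that a child $t'$ of $t$ is \emph{split} if $\sigma(t')$ meets both sides of the cut. By compactness, a split child has an edge of $\delta(S)$ with an end in $U_{t'}$. These edges are distinct for distinct children, so at most $k$ children are split.

Consider a torso neighbor of a vertex $v\in M$. It lies in $M$, or it is joined to $v$ by an edge of $\delta(S)$, or it lies in $\sigma(t)$, or it lies in the adhesion set of a split child. Hence $v$ has degree at most $q_0+k+q_0+kq_0$ in $\Gamma_t$.
\end{proof}

The next construction has no exponential dependence on $k$. Building an unbreakable decomposition by thresholding a tree cut sparsifier is an idea of Li and Vaughn \cite{LV26}. We give a full proof because we also need the degree bound.

\begin{lemma}\label{lem:tame2}
A $(q,k)$-tame decomposition with $q=(k\log n)^{O(1)}$ can be computed with high probability in time $(k\log n)^{O(1)}n$.
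\end{lemma}

\begin{proof}
Take $\cT$ and $\kappa$ from Theorem~\ref{thm:rst}, and put $b=\kappa k$. Contract every edge of $\cT$ of weight more than $b$, and call the resulting tree $T$. Let the \emph{home} of $v\in V$ be the node of $T$ that contains the leaf $v$. An edge $uv$ of $G$ \emph{crosses} the tree edges on the path between the homes of $u$ and $v$. Every edge of $T$ is crossed at most $b$ times.

Let $\beta(t)$ contain the vertices with home $t$, and both ends of every edge whose path visits $t$. This is a tree decomposition. The adhesion set of a tree edge $e$ consists of the ends of the edges crossing $e$, so it has at most $2b$ vertices. Walking along all the paths builds the bags in time $O(m+bn)$.

Suppose that $v\in\beta(t)$ has a home other than $t$, and let $e$ be the first edge on the path from $t$ to that home. Then $v$ lies in the adhesion set of $e$. We bound the degree of $v$ in $\Gamma_t$.
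\begin{itemize}
\item Let $u\in\beta(t)$ be a neighbor of $v$ in $G$. Either $uv$ crosses $e$, or the home of $u$ lies beyond $e$. In both cases $u$ lies in the adhesion set of $e$.
\item Suppose that $v$ lies in the adhesion set of another tree edge $f$ at $t$. Then some edge at $v$ crosses both $e$ and $f$. So there are at most $b$ such edges $f$.
\end{itemize}
Hence $v$ has degree at most $2b(b+1)\le4b^2$.

Now let $S$ be a $k$-cut. The nodes of $\cT$ can be labeled $0$ and $1$ so that the leaves labeled $1$ are exactly those in $S$, and the edges with differently labeled ends have total weight at most $b$. No contracted edge is among these, so the labeling descends to $T$. All weights are at least $1$, so at most $b$ edges of $T$ have differently labeled ends.

Let $M$ be the set of vertices of $\beta(t)$ whose label differs from that of $t$. This is one of $\beta(t)\cap S$ and $\beta(t)\setminus S$. The home of a vertex of $M$ lies in a branch at $t$ that contains an edge with differently labeled ends. There are at most $b$ such branches, and each contributes at most $2b$ vertices. Thus $|M|\le2b^2$, and we may take $q=\lceil4b^2\rceil$.
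\end{proof}

\section{Describing Traces by Runs}\label{sec:runs}

Throughout this section and the next, $(T,\beta)$ is a $(q,k)$-tame decomposition and
\[
W=\lfloor3k/\lambda\rfloor .
\]
Take the trees $T_1,\dots,T_\lambda$ of Theorem~\ref{thm:gabow}, and let $\prec_i$ be a depth-first preorder of $T_i$. For $X\subseteq V$, an \emph{$i$-interval of $X$} is a nonempty set of vertices that are consecutive in the restriction of $\prec_i$ to $X$.

\subsection{Cuts Are Unions of Few Intervals}

\begin{lemma}\label{lem:intervals}
Let $\emptyset\ne S\subsetneq V$ and $s=|\delta(S)|$. There is an index $i$ such that, for every $X\subseteq V$, the set $S\cap X$ is a union of at most $3s/\lambda$ many $i$-intervals of $X$.
\end{lemma}

\begin{proof}
Every edge lies in at most two trees, so some $T_i$ contains $j\le2s/\lambda$ edges of $\delta(S)$. The depth-first tour of $T_i$ uses every edge twice and meets the vertices for the first time in the order $\prec_i$. Hence at most $2j$ cyclically consecutive pairs of this order are separated by $S$. So $S$ consists of at most $j$ cyclic arcs, and of at most $j+1$ intervals. Since $s\ge\lambda$, we have $j+1\le3s/\lambda$. Restricting the order to $X$ does not increase the number of intervals.
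\end{proof}

Let $\cI(X)$ be the family of subsets of $X$ that are unions of at most $W$ many $i$-intervals of $X$, for some $i$. It contains $\emptyset$ and $X$. By Lemma~\ref{lem:intervals}, it contains $S\cap X$ for every $k$-cut $S$. Moreover,
\begin{equation}\label{eq:count}
|\cI(X)|\le\lambda(|X|+1)^{2W}.
\end{equation}
For every node $t$ we put $\cA_t=\cI(\sigma(t))$. We call $t$ \emph{small} if $|\beta(t)|\le2Wq$, and we then put $\cP_t=\cI(\beta(t))$. As $\lambda\le k\le q$ and $W\le3q$, these families have size $q^{O(W)}$.

\subsection{Large Bags}

Fix a node $t$ that is not small, and write $B=\beta(t)$ and $\Gamma=\Gamma_t$.

\begin{definition}[Runs]
A \emph{run} is a pair $(i,I)$, where $I$ is an $i$-interval of $B$ that consists of at most $q$ vertices, all of them light. Two distinct runs \emph{touch} if their intervals intersect or are joined by an edge of $\Gamma$. The \emph{run graph} has the runs as its vertices and the touching pairs as its edges.
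\end{definition}

A vertex lies in at most $\lambda q^2$ runs. So the run graph has at most $q^3|B|$ vertices, and its maximum degree is at most
\[
q(q+1)\cdot\lambda q^2\le\Delta:=2q^5 .
\]

Let $P\subseteq B$ be a nonempty set of at most $q$ light vertices that is connected in $\Gamma$. Among the indices $i$ that minimize the number of maximal $i$-intervals of $B$ contained in $P$, choose the least. Let $\obj(P)$ be the set of runs given by these maximal intervals. Their intervals partition $P$, so $\obj(P)$ is connected in the run graph.

\begin{definition}[Admissible Sets]
Let $M\subseteq B$ consist of light vertices, and suppose that every component of $\Gamma[M]$ has at most $q$ vertices. Let $\obj(M)$ be the union of $\obj(P)$ over these components $P$. We call $M$ \emph{admissible} if $|\obj(M)|\le W$.
\end{definition}

The empty set is admissible. We define
\[
\cP_t=\{M:\ M\text{ is admissible}\}\ \cup\ \{B\setminus M:\ M\text{ is admissible}\}.
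\]
An admissible set has at most $Wq<|B|/2$ vertices. So the two parts of this union are disjoint.

\begin{lemma}\label{lem:trace}
For every node $t$ and every $k$-cut $S$, we have $S\cap\sigma(t)\in\cA_t$ and $S\cap\beta(t)\in\cP_t$.
\end{lemma}

\begin{proof}
Only the second statement for a node that is not small remains to be shown. By tameness, after replacing $S$ by its complement if necessary, $M=S\cap B$ consists of at most $q$ light vertices. In particular $S\ne V$. We show that $M$ is admissible.

Let $P_1,\dots,P_r$ be the components of $\Gamma[M]$. Let $S_j$ be the union of the components of $G[S]$ that meet $P_j$. Consider a path in $G[S]$ between two vertices of $B$. Its consecutive vertices in $B$ are adjacent in $\Gamma$, so they all lie in a single $P_j$. It follows that the sets $S_j$ are disjoint and that $S_j\cap B=P_j$.

Each $S_j$ is a union of components of $G[S]$. Hence the edge sets $\delta(S_j)$ are disjoint subsets of $\delta(S)$. Each $S_j$ is nonempty and different from $V$, so Lemma~\ref{lem:intervals} gives $|\obj(P_j)|\le3|\delta(S_j)|/\lambda$. Summing over $j$, we get $|\obj(M)|\le3k/\lambda$, and so $|\obj(M)|\le W$.
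\end{proof}

\subsection{Coloring the Runs}

\begin{lemma}\label{lem:color}
The runs can be colored with $C=16W^2\Delta^4$ colors so that, for every set $J$ of at most $W$ colors, the runs with colors in $J$ induce components with fewer than $2W$ runs. Such a coloring can be found in expected time $q^{O(W)}|B|$, given the run graph.
\end{lemma}

\begin{proof}
Color the runs independently and uniformly. For every connected set of exactly $2W$ runs, consider the bad event that it receives at most $W$ colors. It suffices to avoid all these events. Each has probability at most
\[
p=C^W(W/C)^{2W}=(16\Delta^4)^{-W}.
\]
A connected set of $2W$ runs is the vertex set of a walk of length less than $4W$ from any one of its members. So each run lies in at most $\Delta^{4W}$ such sets. Each event therefore shares a run with at most $d=2W\Delta^{4W}$ events, including itself.

We have $\mathrm{e}\,p\,d=2\mathrm{e}W/16^W\le1$. The algorithmic local lemma of Moser and Tardos \cite{MT10} now finds a good coloring, and the expected number of resamplings is at most the number of events. There are $q^{O(W)}|B|$ events, and the list of violated events can be updated in time $q^{O(W)}$ after each resampling.
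\end{proof}

\section{The Circuit Construction}\label{sec:circuit}

For a gate $g$, let $\nu(g)$ be the number of variables $x_v$ that have a path to $g$. The bound on $\sum_g\nu(g)$ in the next theorem is needed only for \textsc{Minimum Bisection}.

\begin{theorem}\label{thm:detailed}
Given a $(q,k)$-tame decomposition, one can compute a monotone circuit of size $q^{O(k/\lambda)}n$ for $\cut_{G,k}$ in expected time $q^{O(k/\lambda)}n\log n$. The circuit satisfies $\sum_g\nu(g)\le q^{O(k/\lambda)}n\log^2n$.
\end{theorem}

\begin{proof}
Call a set $Y\subseteq\gamma(t)$ \emph{valid at $t$} if $Y\cap\sigma(t')\in\cA_{t'}$ and $Y\cap\beta(t')\in\cP_{t'}$ for every node $t'$ in the subtree of $t$, including $t$ itself. Let $\delta_t(Y)$ be the set of edges of $G_t$ that leave $Y$. For $A\in\cA_t$, define
\[
F_{t,A}=\sum_{\substack{Y\text{ valid at }t\\ Y\cap\sigma(t)=A}}x^{Y\setminus\sigma(t)}\,y^{\delta_t(Y)}\,z^{|\delta_t(Y)|}\pmod{z^{k+1}} .
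\]
For $A\notin\cA_t$, put $F_{t,A}=0$. The circuit has one gate for each of the $k+1$ coefficients of $F_{t,A}$, for every $t$ and every $A\in\cA_t$.

Let $r$ be the root. By Lemma~\ref{lem:trace}, every $k$-cut is valid at $r$. Sets with more than $k$ cut edges vanish modulo $z^{k+1}$. So the sum of the coefficients of $F_{r,\emptyset}$ is exactly $\cut_{G,k}$.

\paragraph{The Recurrence.}
Fix $t$ and $A\in\cA_t$, and write $B=\beta(t)$. The \emph{items} of $t$ are the vertices of $B$, the edges of $G_t$ with both ends in $B$, and the children of $t$. Each item $\iota$ has a \emph{scope} in $B$. For $P\subseteq B$ it has a factor $f_\iota(P)$, which depends only on the part of $P$ inside the scope.
\begin{itemize}
\item A vertex $v\in B\setminus\sigma(t)$ has scope $\{v\}$. Its factor is $x_v$ if $v\in P$, and $1$ otherwise.
\item A vertex $v\in\sigma(t)$ has scope $\{v\}$. Its factor is $1$ if $P$ and $A$ agree on $v$, and $0$ otherwise.
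\item An edge $e=uv$ has scope $\{u,v\}$. Its factor is $y_ez$ if $P$ contains exactly one of $u$ and $v$, and $1$ otherwise.
\item A child $t'$ has scope $\sigma(t')$. Its factor is $F_{t',\,P\cap\sigma(t')}$.
\end{itemize}
Every scope is a clique in $\Gamma_t$.

The set $U_t$ is the disjoint union of $B\setminus\sigma(t)$ and the sets $U_{t'}$ of the children. The edge set of $G_t$ is the disjoint union of the edge items and the edge sets of the graphs $G_{t'}$. Sorting the valid sets by their trace on $B$ gives
\begin{equation}\label{eq:rec}
F_{t,A}=\sum_{P\in\cP_t}\ \prod_{\iota}f_\iota(P)\pmod{z^{k+1}} .
\end{equation}
Let $N_t$ be the number of items of $t$. If $t$ is small, then by \eqref{eq:count} we can evaluate \eqref{eq:rec} term by term with $q^{O(W)}N_t$ gates.

\paragraph{Large Bags.}
Suppose that $t$ is not small, and fix a coloring from Lemma~\ref{lem:color}. For an admissible set $M$, let $\col(M)$ be the set of colors of the runs in $\obj(M)$. Put $P_0(M)=M$ and $P_1(M)=B\setminus M$. Every member of $\cP_t$ equals $P_c(M)$ for exactly one pair $(c,M)$. Therefore
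\begin{equation}\label{eq:split}
F_{t,A}=\sum_{c\in\{0,1\}}\ \sum_{|J|\le W}H_{c,J},
\qquad\text{where}\qquad
H_{c,J}=\sum_{\substack{M\text{ admissible}\\ \col(M)=J}}\ \prod_\iota f_\iota(P_c(M)).
\end{equation}
There are at most $(C+1)^W=q^{O(W)}$ sets $J$.

Fix $c$ and $J$. Let $Z_1,\dots,Z_\ell$ be the components of the run graph restricted to the colors in $J$. Let $V_j$ be the union of the intervals in $Z_j$. Runs in different components do not touch. So the sets $V_j$ are disjoint, and $\Gamma_t$ has no edge between two of them.

Let $\mathcal M_j$ be the family of admissible sets $M_j$ with $\obj(M_j)\subseteq Z_j$. It contains $\emptyset$. Each of its members is a union of intervals from $Z_j$, so $|\mathcal M_j|\le2^{|Z_j|}\le4^W$.

\begin{claim}\label{claim:bijection}
The map $M\mapsto(M\cap V_1,\dots,M\cap V_\ell)$ is a bijection between the admissible sets with $\col(M)=J$ and the tuples $(M_1,\dots,M_\ell)\in\mathcal M_1\times\dots\times\mathcal M_\ell$ that satisfy
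\[
\sum_j|\obj(M_j)|\le W\qquad\text{and}\qquad\bigcup_j\col(M_j)=J .
\]
\end{claim}

\begin{proof}
Let $M$ be admissible with $\col(M)=J$. For each component $P$ of $\Gamma_t[M]$, the set $\obj(P)$ is connected in the run graph and uses only colors from $J$. So it lies in a single $Z_j$, and $P\subseteq V_j$. Thus $M$ is the union of the sets $M_j=M\cap V_j$, each $M_j$ belongs to $\mathcal M_j$, and $\obj(M)$ is the disjoint union of the sets $\obj(M_j)$.

Conversely, take a tuple as in the claim, and let $M$ be the union of its members. The sets $V_j$ are disjoint and pairwise nonadjacent. So the components of $\Gamma_t[M]$ are the components of the graphs $\Gamma_t[M_j]$, and $\obj(M)$ is again the disjoint union of the sets $\obj(M_j)$. Hence $M$ is admissible and $\col(M)=J$.
\end{proof}

Since scopes are cliques, each scope meets at most one $V_j$. Let $\Lambda_j$ be the set of items whose scope meets $V_j$, and let $\Lambda_0$ be the set of remaining items. For a set $M$ as in the claim, an item in $\Lambda_j$ has factor $f_\iota(P_c(M_j))$, and an item in $\Lambda_0$ has factor $f_\iota(P_c(\emptyset))$.

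We enforce the two conditions of Claim~\ref{claim:bijection} with auxiliary variables $u$ and $w_i$, $i\in J$. We compute subject to the rules $z^{k+1}=0$, $u^{W+1}=0$ and $w_i^2=w_i$. Put
\begin{equation}\label{eq:product}
\Pi=\prod_{\iota\in\Lambda_0}f_\iota(P_c(\emptyset))\ \cdot\ \prod_{j=1}^{\ell}\Bigg(\sum_{M_j\in\mathcal M_j}u^{|\obj(M_j)|}\prod_{i\in\col(M_j)}w_i\prod_{\iota\in\Lambda_j}f_\iota(P_c(M_j))\Bigg).
\end{equation}
Expanding the product and applying Claim~\ref{claim:bijection} shows that $H_{c,J}$ is the sum, over $0\le s\le W$, of the coefficient of $u^s\prod_{i\in J}w_i$ in $\Pi$.

Under these rules, a polynomial in $z$, $u$ and the $w_i$ has at most $D=(k+1)(W+1)2^W$ coefficients. We store it as one gate per coefficient. A sum or product of two such polynomials takes $O(D^2)$ monotone gates. We have $\ell\le|B|\le N_t$, and each item occurs at most $4^W$ times in \eqref{eq:product}. So $\Pi$ takes $O(4^WN_t)$ such operations.

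\paragraph{Size.}
Summing over $A$, $c$ and $J$, the node $t$ contributes $q^{O(W)}N_t$ gates. Each edge of $G$ is an item of exactly one node. Therefore
\[
\sum_tN_t\le\sum_t|\beta(t)|+m+|V(T)|=O(qn),
\]
and the circuit has size $q^{O(W)}n$.

We evaluate every long product along a balanced binary tree. Then each item of $t$ feeds into at most $q^{O(W)}\log n$ of the gates created for $t$. The factors of different items use disjoint sets of variables $x_v$, and all these vertices $v$ lie in $U_t$. Hence the gates created for $t$ contribute at most $q^{O(W)}|U_t|\log n$ to $\sum_g\nu(g)$. By the depth bound, $\sum_t|U_t|=O(qn\log n)$. This gives the stated bound on $\sum_g\nu(g)$.

\paragraph{Running Time.}
The trees $T_i$, the restrictions of the orders to the bags, the torsos and the run graphs are computed in time $q^{O(1)}n\log n$. The colorings take expected time $q^{O(W)}n$ in total. Each family $\mathcal M_j$ is found by testing all unions of intervals from $Z_j$, and each test takes time $q^{O(1)}$. The remaining work is at most $q^{O(1)}\log n$ per gate.
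\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first apply Theorem~\ref{thm:ni}. If $k\le\sqrt{\log n}$, we use Theorem~\ref{thm:allls} with parameter $\epsilon/2$, assuming $\epsilon\le1$. Its running time is then $m^{1+\epsilon/2+o(1)}$, and Lemma~\ref{lem:tame1} gives $q=O(k^2)$. If $k>\sqrt{\log n}$, we use Lemma~\ref{lem:tame2}, which gives $q=(k\log n)^{O(1)}=k^{O(1)}$.

In both cases Theorem~\ref{thm:detailed} produces the circuit. To turn its expected running time into a worst-case bound, we stop it at twice the bound on its expectation and repeat $O(\log n)$ times.
\end{proof}

\section{Applications: Queries, Linear Programs and \textsc{Minimum Bisection}}\label{sec:app}

In this section we first remove all gates that compute $0$ and all gates that have no path to the output. The only constant left in our circuit is then $1$. Every monomial of $\cut_{G,k}$ has coefficient $1$, so parse trees correspond one-to-one to $k$-cuts. A gate whose polynomial is not constant occurs at most once in a parse tree, because otherwise the output would contain the square of a variable.

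\begin{corollary}\label{cor:queries}
Given the circuit of Theorem~\ref{thm:main}, each of the following takes $k^{O(k/\lambda)}n$ arithmetic operations and random choices:
\begin{enumerate}
\item counting the $k$-cuts;
\item sampling a $k$-cut uniformly;
\item maximizing $\sum_{v\in S}a_v+\sum_{e\in\delta(S)}b_e$ over all $k$-cuts $S$, for arbitrary real numbers $a_v$ and $b_e$.
\end{enumerate}
\end{corollary}

\begin{proof}
To count, set every variable to $1$. To sample, choose a parse tree from the top down, selecting an input of each sum with probability proportional to its count. To optimize, evaluate the circuit over the $(\max,+)$ semiring and trace back a maximizing parse tree.
\end{proof}

The next corollary uses the standard translation of a dynamic program into a linear program \cite{MRC90}.

\begin{corollary}\label{cor:lp}
The convex hull of the incidence vectors of the pairs $(S,\delta(S))$, over all $k$-cuts $S$, is the projection of a polyhedron with $k^{O(k/\lambda)}n$ inequalities.
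\end{corollary}

\begin{proof}
Give every gate $g$ and every wire a nonnegative flow value $\phi$. The output gate has flow $1$. The flow of every other gate equals the total flow on its outgoing wires. The flow of a sum gate equals the total flow on its incoming wires. Each incoming wire of a product gate carries the flow of that gate. The coordinate of a variable is the total flow of the input gates labeled by it.

Counting the occurrences of gates and wires in a parse tree gives a feasible point that projects to the corresponding cut. So the projection contains the convex hull.

For the converse, fix a linear objective. Let $\mu(g)$ be its maximum over the exponent vectors of the monomials of $g$. At every gate $g$ that is not an input, $\mu(g)\phi(g)$ is at least the sum of $\mu(g')\phi(w)$ over the wires $w$ from gates $g'$ into $g$. Adding these inequalities and canceling the inner gates gives
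\[
\mu(\text{output})\ge\sum_{g\text{ input}}\mu(g)\phi(g).
\]
The right side is the objective value of the projected point. So no linear objective is larger on the projection than on the convex hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Compute $\lambda$ in near-linear time \cite{Kar00}. Apply Theorem~\ref{thm:sample} with $\eta=\epsilon/3$, drawing one binomial multiplicity for each edge. This gives a multigraph $G'$ with edge connectivity $\lambda'\ge(1-\eta)p\lambda$.

Put $k=\lfloor(1+\eta)p\alpha\lambda\rfloor$. Then $k=O(\alpha\epsilon^{-2}\log n)$ and $\lambda'\le k\le2\alpha\lambda'$. We cap all multiplicities at $k+1$, which does not change the $k$-cuts.

Let $\mathcal F$ be the family of $k$-cuts of $G'$. It contains every cut of weight at most $\alpha\lambda$ in $G$. Each of its members has weight at most $\frac{1+\eta}{1-\eta}\alpha\lambda\le(1+\epsilon)\alpha\lambda$. Now apply Theorem~\ref{thm:ni}, Lemma~\ref{lem:tame2} and Theorem~\ref{thm:detailed} to $G'$, and set every $y_e$ to $1$.
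\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bisection}]
Build the circuit of Theorem~\ref{thm:detailed}. For every gate $g$, compute the set of degrees of its monomials in the variables $x_v$. This is a subset of $\{0,\dots,\nu(g)\}$. A sum gate takes the union of two such sets. A product gate takes their sumset, which costs $(\nu(g)+1)\log^{O(1)}n$ time by the fast Fourier transform.

By the bound on $\sum_g\nu(g)$, the total time is $q^{O(k/\lambda)}n\log^{O(1)}n$. A bisection with at most $k$ edges exists exactly when the set at the output contains $\lfloor n/2\rfloor$. We recover one by tracing back a parse tree. Choosing the decomposition as in the proof of Theorem~\ref{thm:main} proves the first statement.

For the second statement, sample $G'$ as in the previous proof. Run the above test on $G'$ for $k=\lambda',\lambda'+1,\dots$ until it succeeds, using Lemma~\ref{lem:tame2} and capping the multiplicities at $k+1$ each time. This finds a minimum bisection of $G'$. Its weight in $G$ is at most $\frac{1+\eta}{1-\eta}\alpha\lambda\le(1+\epsilon)\alpha\lambda$. Every value of $k$ that is tried satisfies $k\le(1+\eta)p\alpha\lambda$. So $k=O(\alpha\epsilon^{-2}\log n)$ and $k/\lambda'\le2\alpha$, which gives the running time.
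\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We encode a constraint satisfaction problem on an expander in the small cuts of a graph. We then apply the parse-tree exchange argument that is standard for monotone circuits \cite{JS82}. Komarath, Pandey and Rahul \cite{KPR22} use such an argument for homomorphism polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is a constant $0<\eta\le1$ such that, for every large even $r$, some simple cubic graph $R$ on $r$ vertices has at least $\eta|X|$ edges leaving every set $X$ of at most $r/2$ vertices \cite{Bol88}. Take $r=2a/3$, so that $R$ has $a$ edges. Put $N=\lfloor\lambda/8\rfloor$, and let $L\ge1$ be an arbitrary integer.

\paragraph{The Graph.}
The graph $G$ has a vertex $(\ell,e,\varphi)$ for every $\ell\in[L]$, every edge $e$ of $R$, and every map $\varphi$ from the two ends of $e$ to $[N]$. We join $(\ell,e,\varphi)$ and $(\ell,e',\varphi')$ if $e\ne e'$ share an end $u$ and $\varphi(u)=\varphi'(u)$. Each vertex now has degree $4N\le\lambda/2$. We add one more vertex, the \emph{hub}, and join it to every other vertex by $\lambda-4N$ parallel edges. Thus $n=LaN^2+1$.

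Let $S$ be a nonempty set that does not contain the hub, and let $e(S)$ be the number of edges inside $S$. Then
\[
|\delta(S)|=\lambda|S|-2e(S)\ge\lambda|S|/2 .
\]
Single vertices other than the hub have degree $\lambda$, so the edge connectivity is exactly $\lambda$. We put $k=a\lambda-4a$.

A \emph{transversal} is a set that consists of exactly one vertex $(\ell,e,\varphi)$ for each edge $e$ of $R$. The graph $R$ has $2a$ pairs of adjacent edges. So a transversal $S$ has $e(S)\le2a$, and it is a $k$-cut exactly when $e(S)=2a$. As $R$ is connected, this happens exactly when all its vertices have the same index $\ell$ and their maps are restrictions of one map $V(R)\to[N]$. Call such a transversal a \emph{solution}. There are $LN^r$ solutions.

\paragraph{The Exchange Argument.}
Consider a monotone circuit of size $s$ whose monomials are exactly the monomials $x^S$ of the $k$-cuts. Fix a parse tree for each solution $S$. Walk down this tree from its root, moving at each product to an input of larger degree. Stop at the first node of degree at most $2a/3$. Its degree is more than $a/3$.

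The \emph{record} of $S$ is the pair $(g,I)$, where $g$ is the gate at this node and $I\subseteq E(R)$ is the set of edges whose variables occur below it. There are at most $2^as$ records.

Suppose that two solutions $S$ and $S'$ have the same record $(g,I)$. In the parse tree of $S'$, replace the subtree at the chosen node by the corresponding subtree for $S$. The result is a parse tree. Its monomial is the transversal that agrees with $S$ on $I$ and with $S'$ outside $I$. This transversal is a $k$-cut, and hence a solution. So $S$ and $S'$ have the same index $\ell$. They also assign the same value to every vertex of $X_0$, where $X_0$ is the set of vertices of $R$ incident both to $I$ and to $E(R)\setminus I$.

We claim that $|X_0|\ge\eta r/18$. Let $X_1$ be the set of vertices of $R$ with all three edges in $I$, and let $X_2$ be the set of those with none. Both $I$ and its complement have at least $a/3$ edges. So $X_0\cup X_1$ and $X_0\cup X_2$ each have at least $2a/9=r/3$ vertices. If $|X_0|\ge r/6$, the claim holds. Otherwise $X_1$ and $X_2$ each have more than $r/6$ vertices. At least $\eta r/6$ edges leave the smaller of the two sets, and all these edges end in $X_0$. As $R$ is cubic, the claim follows.

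Each record is therefore shared by at most $N^{r-\eta r/18}$ solutions. It follows that
\[
s\ \ge\ \frac{L\,N^{\eta a/27}}{2^a}\ \ge\ \frac{N^{\eta a/27-2}}{2a\cdot2^a}\;n .
\]
This is at least $\lambda^{ca}n$ for a suitable constant $c>0$, once $a$ and $\lambda$ are large enough.
\end{proof}

If $\lambda\ge k/\lambda$, then $k\le\lambda^2$, and the lower bound is $k^{\Omega(k/\lambda)}n$. This matches Theorem~\ref{thm:main}. Taking $L=1$ and $\lambda\ge a$ gives $n\le\lambda^3$, and the lower bound is then $n^{\Omega(k/\lambda)}$. Viewing parallel edges as weights, we see that Theorem~\ref{thm:weighted} fails without the error $\epsilon$.

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that all cuts with at most $k$ edges have a subtraction-free representation of size $k^{O(k/\lambda)}n$, and that this is essentially optimal when $\lambda\ge k/\lambda$. Several questions remain.

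\begin{enumerate}
\item Is size $\lambda^{O(k/\lambda)}n$ possible for all $\lambda\ge2$? For constant $\lambda$ this asks for size $2^{O(k)}n$. That would be a subtraction-free, linear-size counterpart of the single-exponential algorithms of \cite{Kum26,AKW26}.
\item Can the factor $(\log n)^{O(\alpha)}$ be removed from Theorem~\ref{thm:weighted}? This would give an approximate linear-size analogue of the cactus for every ratio $\alpha$ in every weighted graph.
\item Does the lower bound of Theorem~\ref{thm:lower} extend from monotone circuits to extended formulations?
\item Can the circuit be maintained efficiently under edge insertions and deletions?
\end{enumerate}

\end{document}
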